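\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Contact Structures without Positive Loops: a Proof by Counting Chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weigel proved that a Liouville-fillable contact structure in dimension at least $7$ can be changed inside a Darboux ball so that it remains Liouville-fillable and has no positive loop of contactomorphisms. We give a short proof, which also covers dimension $5$. We exhibit two Legendrians in the boundary of an explicit Liouville ball whose Reeb chords all have the same sign and grow exponentially in number. A single Floer continuation map shows that a positive loop would force linear growth.
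\end{abstract}

\maketitle

\section{Introduction}

Following Eliashberg and Polterovich \cite{EP}, a closed contact manifold is called \emph{orderable} if it has no contractible positive loop of contactomorphisms. The standard spheres of dimension at least $3$ are not orderable \cite{EKP}. The boundary of a Liouville domain with nonzero symplectic homology is orderable \cite{CCD}, but it may still carry non-contractible positive loops, such as the geodesic flow of a round sphere. Weigel \cite{We} showed that a local change of the contact structure removes all positive loops. We reprove his theorem, which he stated for $\dim\Sigma\geq7$.

\begin{Thm}\label{main}
Let $(\Sigma,\xi)$ be the contact boundary of a Liouville domain $W$, with $\dim\Sigma\geq5$, and let $U\subset\Sigma$ be a Darboux ball. There is a contact structure $\xi'$ on $\Sigma$, equal to $\xi$ outside $U$ and filled by a Liouville domain diffeomorphic to $W$, which has no positive loop of contactomorphisms. In particular $\xi'$ is orderable.
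\end{Thm}

We know of two earlier routes to such a statement. Weigel bounds the growth of Rabinowitz Floer homology in the presence of a positive loop, which requires a transversality theory for the loop. He then violates the bound using the exact sequence with symplectic homology, a contractible domain with nonzero symplectic homology, the K\"unneth formula, and invariance under subcritical surgery. The second route is through entropy. Alves and Meiwes \cite{AM} use the product and the Viterbo transfer on wrapped Floer homology to find fillable spheres of dimension at least $7$ with exponential growth, and C\^ot\'e \cite{Co} treats $S^5$. Dahinden \cite{Da} shows, using Lagrangian Rabinowitz Floer homology, that such growth gives every positive contactomorphism positive entropy. This excludes positive loops.

The proof below uses none of these tools. Apart from Weinstein handles and the h-cobordism theorem, it needs only the Floer complexes of two Hamiltonians with the same slope and the continuation map between them. We work with two disjoint Lagrangians in the filling and count the Reeb chords from the boundary of the first to that of the second. Let $N(T)$ be the number of chords of length at most $T$. We call the pair \emph{lacunary} if all chords are transverse and have the same sign (Definition \ref{pair}). In Sections \ref{sec:ham} and \ref{sec:app} we prove:

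\begin{Prop}\label{linear}
If the boundary of a Liouville domain has a positive loop of contactomorphisms, then $N(T)=O(T)$ for every lacunary pair in the domain.
\end{Prop}

The hypothesis on the pair involves only the Reeb flow along the trajectories leaving one Legendrian. It is therefore unaffected by handles attached away from these trajectories and from the pair, and no invariance theorem is needed. In Section \ref{sec:main} we construct the example, starting from two shears of a punctured torus. Theorem \ref{main} follows by taking a boundary connected sum with it.

\begin{Prop}\label{ball}
For every $n\geq3$ there is a Liouville domain $B$, diffeomorphic to the $2n$-ball, with a lacunary pair for which $N(T)$ grows exponentially. Some nonempty open subset of $\partial B$ is disjoint from the pair and from the forward Reeb orbit of its first Legendrian.
\end{Prop}

\subsection{Attribution}
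The plan of contrasting linear and superlinear growth is Weigel's, building on McLean \cite{Mc}. So are the connected sum with a ball and the device of raising the dimension by a product with a cotangent bundle followed by a handle. Placing copies of a twist in disjoint shells, as in Lemma \ref{few}, appears for fixed point Floer homology in work of Uljarevi\'c \cite[\S4]{Ul}. Comparison with a radial Hamiltonian is a one-sided form of the sandwich argument in \cite{MS,Da}. The use of signs is Morse's lacunary principle; an index condition of a similar kind excludes positive loops of hypertight Legendrians in \cite{CCD}. Our surface map is a classical linked twist map, see \cite{GWX} for its Floer theory, and its suspension is the usual one from the theory of open books.

\section{Preliminary Notions}

Throughout, $(W^{2n},\lambda)$ is a Liouville domain: $W$ is compact, $d\lambda$ is symplectic, and the Liouville field $V$, defined by $\iota_Vd\lambda=\lambda$, points outward along $\Sigma=\partial W$. We write $\alpha=\lambda|_\Sigma$ and $\xi=\ker\alpha$. The Reeb field is $R$ and its flow is $\psi^\ell$. The completion is $\wh W=W\cup([1,\infty)\times\Sigma)$, with $\lambda=r\alpha$ on the end. Sets such as $\{r\leq r_0\}$ are understood to contain $W$.

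\begin{Def}\label{pair}
A \emph{pair} in $W$ consists of two disjoint compact oriented $n$-dimensional submanifolds $L_0,L_1$ with $\lambda|_{L_i}=0$ and $L_i\cap\Sigma=\partial L_i=:\Lambda_i$. A \emph{Reeb chord} of length $\ell>0$ is a point $z\in\Lambda_0$ with $\psi^\ell(z)\in\Lambda_1$. It is \emph{transverse} if
\[
d\psi^\ell(T_z\Lambda_0)\oplus T_{\psi^\ell(z)}\Lambda_1=\xi_{\psi^\ell(z)} .
\]
Its \emph{sign} then compares the orientations of the two sides, where $\xi$ is oriented by $d\alpha$. The pair is \emph{lacunary} if all Reeb chords are transverse and have the same sign. In that case the number $N(T)$ of Reeb chords of length at most $T$ is finite. The \emph{trace} of the pair is the closure $Z\subset\Sigma$ of $\Lambda_1\cup\bigcup_{\ell\geq0}\psi^\ell(\Lambda_0)$.
\end{Def}

Since $\lambda|_{L_i}=0$, the field $V$ is tangent to $L_i$. Hence $\Lambda_i$ is Legendrian and $\wh L_i=L_i\cup([1,\infty)\times\Lambda_i)$ is a smooth exact Lagrangian in $\wh W$.

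\subsection{The Floer complex}
Fix a pair and an integer $k\geq1$. For $H\colon[0,k]\times\wh W\to\R$ define $X_H$ by $\iota_{X_H}d\lambda=-dH_t$, so that $X_r=R$. An \emph{$H$-chord} is a trajectory $x\colon[0,k]\to\wh W$ of $X_H$ from $\wh L_0$ to $\wh L_1$. It is \emph{nondegenerate} if the time-$k$ image of $\wh L_0$ meets $\wh L_1$ transversely at $x(k)$, and its \emph{sign} is then the sign of this intersection. Its \emph{action} is
\[
\A_H(x)=\int x^*\lambda-\int_0^kH_t(x(t))\,dt .
\]
For a chord in the end this equals $\int_0^k(r\partial_rH_t-H_t)\,dt$. We call $H$ \emph{admissible of slope $C>0$} if all its chords are nondegenerate, $H=Cr+\mathrm{const}$ outside a compact set, and $kC$ is not the length of a Reeb chord. Such an $H$ has finitely many chords. Let $CF(H)$ be the $\Z_2$-vector space they span.

The following standard facts are all the Floer theory we use. See \cite{Fl}, \cite{AS} and \cite[\S4]{Ri} for the construction, and \cite{Se} for the $\Z_2$-grading by signs.

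\begin{Thm}\label{floer}
Let $H$ and $G$ be admissible of the same slope, with $H-G\leq\Delta$ everywhere.
\begin{enumerate}
\item $CF(H)$ and $CF(G)$ carry differentials, which send each chord to a sum of chords of the opposite sign.
\item The continuation map $CF(H)\to CF(G)$ of the linear homotopy is a chain map inducing an isomorphism on homology. It sends a chord of action $a$ to a sum of chords of action at most $a+k\Delta$.
\end{enumerate}
\end{Thm}

\begin{Cor}\label{count}
Suppose in addition that all $H$-chords have the same sign. Then for every $a$ there are at least as many $G$-chords of action $\leq a+k\Delta$ as there are $H$-chords of action $\leq a$.
\end{Cor}

\begin{proof}
The differential on $CF(H)$ vanishes by (1). So the continuation map, being injective on homology, is injective on chains. Now use the action estimate in (2).
\end{proof}

\subsection{Handles}
We use handle attachment in the following form; see \cite{Wn} or \cite[\S6.2]{Ge}.

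\begin{Thm}[Weinstein]\label{handle}
Let $S\subset\partial W$ be an embedded isotropic $(j-1)$-sphere with trivial conformal symplectic normal bundle. One can attach a $j$-handle along $S$, within any given neighborhood of $S$, and extend $\lambda$ over it so that the result is a Liouville domain. Outside that neighborhood the boundary and its contact form are unchanged.
\end{Thm}

\begin{Rmk}\label{survive}
If $S$ misses the trace $Z$ of a pair, we always attach the handle away from $Z$. The contact form near $Z$ is then unchanged. So the pair has the same trace and the same Reeb chords as before, with the same lengths and signs. The trace misses the new handle, so it is a proper subset of the new boundary.
\end{Rmk}

\subsection{The Hamiltonian of a positive loop}
A \emph{positive loop} is a smooth family of contactomorphisms $\varphi^t$ of $\Sigma$, $t\in\R/\Z$, with $\varphi^0=\mathrm{id}$, whose contact Hamiltonian
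\[
h_t(\varphi^t(z))=\alpha\bigl(\tfrac{d}{dt}\varphi^t(z)\bigr)
\]
is everywhere positive. The flow $\Phi^t$ of $rh_t$ on $(0,\infty)\times\Sigma$ is the $\lambda$-preserving lift of $\varphi^t$. It commutes with the dilations $\delta_b(r,z)=(br,z)$ and is the identity at integer times.

We will also rescale other Hamiltonians. Since $\delta_b^*\lambda=b\lambda$, the flow of $bH_t(r/b,z)$ is the conjugate by $\delta_b$ of the flow of $H_t(r,z)$. The dilation preserves the cylinders over $\Lambda_0$ and $\Lambda_1$, so it takes chords to chords, and it multiplies their actions by $b$.

\section{Positive Loops and Hamiltonians with Few Chords}\label{sec:ham}

In this section and the next we fix a lacunary pair and a positive loop. Choose constants with $0<c<h_t<C$ such that no integer multiple of $c$ or $C$ is the length of a Reeb chord. This is possible because there are only countably many lengths.

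We first cut off the $k$-fold loop at the cost of only $O(k)$ chords. The point is to cut off each turn of the loop at a different radius.

\begin{Lemma}\label{few}
There is an integer $m$ with the following property. For every $k\geq1$ there is a smooth $F\colon[0,k]\times\wh W\to\R$ which vanishes on $W$, equals $rh_t$ for large $r$, and has exactly $mk$ chords, all nondegenerate.
\end{Lemma}

\begin{proof}
Take a Hamiltonian $Q_t$, $t\in[0,1]$, which vanishes near $W$ and equals $rh_t$ for large $r$. A trajectory starting at sufficiently large $r$ follows $\Phi^t$ and closes up at time one. So the time-one map $\tau$ of $Q$ has compact support in $(1,\infty)\times\Sigma$. As $\wh L_0\cap\wh L_1=\varnothing$, the set $\tau(\wh L_0)\cap\wh L_1$ lies in this support. After a perturbation of $Q$ with compact support in $(1,\infty)\times\Sigma$, it consists of a finite number $m$ of transverse points. Choose $\rho$ so that $\tau$ is supported in $(1,\rho)\times\Sigma$.

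The Hamiltonian $Q^j_t(r,z)=\rho^jQ_t(r/\rho^j,z)$, extended by zero, also equals $rh_t$ for large $r$. Its time-one map $\tau_j$ is the conjugate of $\tau$ by $\delta_{\rho^j}$. Thus $\tau_j$ is supported in the shell $(\rho^j,\rho^{j+1})\times\Sigma$, and $\tau_j(\wh L_0)$ meets $\wh L_1$ transversely in $m$ points of this shell. Set $F_t=Q^j_{t-j}$ on the interval from $j$ to $j+1$, for $j=0,\dots,k-1$. The time-$k$ map of $F$ is $\tau_{k-1}\circ\dots\circ\tau_0$. Since the shells are disjoint, $F$ has exactly $mk$ chords, all nondegenerate.

This $F$ jumps at integer times, but only on a compact subset of $(1,\infty)\times\Sigma$, because $h_t$ is $1$-periodic. Smooth the jumps over short time intervals. This changes the time-$k$ map only on a fixed compact set and by an arbitrarily $C^1$-small amount, so it affects neither the number of chords nor their nondegeneracy.
\end{proof}

Next we bend $F$ to slope $C$ far out, so that the new chords have large action. Fix a smooth $f\colon\R\to\R$ with
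\[
f=0\ \text{ on }(-\infty,1],\qquad f''>0\ \text{ on }(1,3),\qquad f(u)=u-2\ \text{ on }[3,\infty),
\]
and put $f_b(u)=bf(u/b)$. Then $0\leq f_b'\leq1$. The function $\check f(u)=uf'(u)-f(u)$ has derivative $uf''(u)$, so $0\leq\check f\leq2$, and $\check f(u)>0$ exactly when $u>1$. For $b\geq3C$ define
\begin{equation}\label{G}
G^b_t=F_t+f_b\bigl((C-h_t)r\bigr).
\end{equation}
The second term vanishes for $r\leq b/C$ and is extended by zero over $W$. For large $r$ we have $G^b=Cr-2b$.

\begin{Lemma}\label{far}
Fix $k$, $F$ as in Lemma \ref{few}, and $a\in\R$. If $b$ is large enough, then $G^b$ has at most $mk$ chords of action $\leq a$, and these are nondegenerate.
\end{Lemma}

\begin{proof}
Choose $r_0>1$ with $F_t=rh_t$ for $r\geq r_0$. Choose $r_1$ so that every trajectory of $F$ on $[0,k]$ which meets $\{r\leq r_0\}$ stays in $\{r<r_1\}$. For $b>Cr_1$ we have $G^b=F$ on $\{r\leq r_1\}$. So the $G^b$-chords which meet $\{r\leq r_0\}$ are $F$-chords. There are at most $mk$ of them, and they are nondegenerate.

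Every other chord lies in $\{r>r_0\}$, where $G^b_t(r,z)=bE_t(r/b,z)$ with
\[
E_t=rh_t+f\bigl((C-h_t)r\bigr)\qquad\text{on }(0,\infty)\times\Sigma .
\]
Its action is therefore $b$ times that of an $E$-chord from $(0,\infty)\times\Lambda_0$ to $(0,\infty)\times\Lambda_1$. It suffices to show that the actions of $E$-chords have a positive lower bound.

A trajectory of $E$ starting at very small $r$ follows $\Phi^t$. It closes up at time $k$, so it is not a chord. One starting at very large $r$ follows the Reeb flow for time $kC$, so it is not a chord either. Hence the set of $E$-chords is compact. The action of an $E$-chord is
\[
\int_0^k\check f\bigl((C-h_t)r\bigr)\,dt\ \geq\ 0 .
\]
If this vanished, then $(C-h_t)r\leq1$ along the whole chord. The chord would then follow $\Phi^t$ and close up, contradicting $\Lambda_0\cap\Lambda_1=\varnothing$. So the action is positive, and compactness gives the lower bound.
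\end{proof}

\section{Application to Reeb Chords}\label{sec:app}

We now compare $G^b$ with a radial Hamiltonian lying essentially below it. This is where positivity of the loop is used.

\begin{proof}[Proof of Proposition \ref{linear}]
We show that $N(kc)\leq mk$ for every $k\geq1$. Since $N$ is nondecreasing, this suffices. Fix $k$ and $F$ as in Lemma \ref{few}. For $b\geq3C$ let $H^b=\eta(r)$, extended by zero over $W$, where
\[
\eta(r)=cf(r)+f_b\bigl((C-c)r\bigr).
\]

\emph{The chords of $H^b$.} The slope $\eta'$ rises from $0$ to $c$ on $[1,3]$, stays at $c$ for a while, and then rises to $C$. Wherever $\eta'\notin\{0,c,C\}$ we have $\eta''>0$. The time-$k$ map is the identity on $W$ and is $(r,z)\mapsto(r,\psi^{k\eta'(r)}(z))$ on the end. So the $H^b$-chords correspond bijectively to the Reeb chords of length $\ell<kC$. At the endpoint of such a chord, the tangent spaces to the image of $\wh L_0$ and to $\wh L_1$ are
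\[
\langle\partial_r+k\eta''R\rangle\oplus d\psi^\ell(T\Lambda_0)
\qquad\text{and}\qquad
\langle\partial_r\rangle\oplus T\Lambda_1 .
\]
Since $\eta''>0$, the chord is nondegenerate, and its sign is that of the Reeb chord times a factor depending only on $n$. Thus $H^b$ is admissible of slope $C$ and all its chords have the same sign. The $N(kc)$ chords with $\ell<kc$ lie in $\{r<3\}$ and have action $kc\,\check f(r)\leq2kc$.

\emph{The comparison.} The function $u\mapsto u+f_b(Cr-u)$ is nondecreasing. Since $f(r)\leq r$ and $c<h_t$, on the end we get
\[
H^b\ \leq\ cr+f_b(Cr-cr)\ \leq\ rh_t+f_b(Cr-rh_t)\ =\ G^b_t+(rh_t-F_t).
\]
On $W$ both $H^b$ and $G^b$ vanish. As $rh_t-F_t$ vanishes for large $r$, there is a constant $\Delta$, \emph{independent of $b$}, with $H^b-G^b\leq\Delta-1$.

\emph{The count.} Put $a=2kc+k\Delta$. By Lemma \ref{far} we can choose $b$ so that $G^b$ has at most $mk$ chords of action $\leq a+1$, all nondegenerate. A generic $C^2$-small compactly supported perturbation $G$ of $G^b$ is admissible of slope $C$ and satisfies $H^b-G\leq\Delta$. Each $G$-chord is close to a $G^b$-chord and has nearly the same action, and there is just one $G$-chord near each nondegenerate $G^b$-chord. So $G$ has at most $mk$ chords of action $\leq a$. By Corollary \ref{count} it has at least $N(kc)$ of them.
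\end{proof}

\section{Proof of the Main Result}\label{sec:main}

We first build the ball. Its Reeb chords already appear in dimension four, in a thickened mapping torus.

\begin{proof}[Proof of Proposition \ref{ball}]
\emph{Step 1: the surface map.} Let $P$ be the torus $\R^2/\Z^2$ with the open disc of radius $1/10$ about the origin removed, and let $\omega=dx\wedge dy$. Consider the circles $K_0=\{y=\frac12\}$ and $K_1=\{x=\frac12\}$, oriented by $\partial_x$ and $\partial_y$. Take a smooth, odd, nondecreasing $g\colon\R\to\R$ with $g(u+1)=g(u)+1$ and $g=0$ on $[-\frac15,\frac15]$. Put
\[
\sigma_1(x,y)=(x+g(y),\,y),\qquad \sigma_2(x,y)=(x,\,y+g(x)),\qquad \sigma=\sigma_2\circ\sigma_1 .
\]
These maps preserve $\omega$, commute with $-\mathrm{id}$, and fix the square $[-\frac15,\frac15]^2$ pointwise. So they restrict to $P$ and are the identity near $\partial P$.

For $j\geq0$ the Jacobian of $\sigma^j$ has nonnegative entries and determinant one, so its diagonal entries are positive. Inverting such a matrix exchanges the diagonal entries. Hence
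\begin{equation}\label{pos}
\omega(d\sigma^j(\partial_x),\partial_y)>0\qquad\text{for all }j\in\Z .
\end{equation}
Thus $\sigma^j(K_0)$ meets $K_1$ transversely and positively everywhere, and the number of intersection points is the homological intersection number. This is the upper left entry of $\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)^j$. For $j=1,2,3,\dots$ it equals $1,2,5,13,\dots$, which is at least $2^{j-1}$.

Choose a primitive $\beta$ of $\omega$ on $P$ which is positive on $\partial P$, so that $(P,\beta)$ is a Liouville domain. Averaging with signs, we may assume that the reflections $x\mapsto-x$ and $y\mapsto-y$ both take $\beta$ to $-\beta$. They fix $K_1$ and $K_0$ pointwise, respectively, so $\beta|_{K_i}=0$. Moreover $\beta$ is invariant under $-\mathrm{id}$, and hence so is the closed form $\sigma^*\beta-\beta$. Since $-\mathrm{id}$ acts as $-1$ on $H^1(P;\R)$, we get $\sigma^*\beta-\beta=dw$ for a function $w$. As $\partial P$ is connected, we may take $w=0$ near $\partial P$.

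\smallskip
\emph{Step 2: a lacunary pair in dimension four.} Let $M$ be the quotient of $\R\times P$ by $(t+1,p)\sim(t,\sigma(p))$. Take $\chi\colon[0,1]\to\R$ equal to $0$ on $[0,\frac23]$ and to $1$ near $1$. The form $\beta+d(\chi(t)w)$ on $[0,1]\times P$ descends to $M$. For $s_0>\max|\chi'w|$ set
\[
X=[-s_0,s_0]\times M,\qquad \lambda=s\,dt+\beta+d(\chi w),\qquad d\lambda=ds\wedge dt+\omega .
\]
The Liouville field has $\partial_s$-component $s+\chi'w$. Near $\partial M$ it is the sum of $s\partial_s$ and the Liouville field of $\beta$. So it points outward along all faces, and rounding the corners makes $X$ a Liouville domain. We take the pair
\[
L_0=[-s_0,s_0]\times\{t=0\}\times K_0,\qquad L_1=[-s_0,s_0]\times\{t=\tfrac12\}\times K_1,
\]
with the product orientations. These are disjoint, and $\lambda$ vanishes on them.

On the face $s=\pm s_0$ the Reeb field is $(\pm s_0+\chi'w)^{-1}\partial_t$. Since $\sigma$ is the identity near $\partial P$, the trace lies in these two faces and stays away from the corners, so a small rounding does not affect it. The trajectory starting at $(\pm s_0,0,p)$, with $p\in K_0$, passes through the points
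\[
(j+\tfrac12,\,p)\sim(\tfrac12,\,\sigma^j(p))
\]
of $M$, where $j\geq0$ on the face $s=s_0$ and $j<0$ on the face $s=-s_0$. Thus the Reeb chords correspond to the points of $\sigma^j(K_0)\cap K_1$, $j\in\Z$. Those belonging to $j$ have length at most $s_0(2|j|+1)$.

Projection along $\partial_t$ identifies $(\xi,d\alpha)$ with $(TP,\omega)$, and the linearized flow along a chord with $d\sigma^j$. The boundary orientations of $\Lambda_0$ and $\Lambda_1$ agree with those of $K_0$ and $K_1$ on the face $s=s_0$. On the other face both are reversed. So by \eqref{pos} every chord is transverse and positive. The pair is lacunary, and
\begin{equation}\label{exp}
N\bigl(s_0(2j+1)\bigr)\geq2^{j-1}\qquad\text{for }j\geq1 .
\end{equation}

\smallskip
\emph{Step 3: making the domain contractible.} For $p_0\in\partial P$, the circle $\{s=0,\ p=p_0\}$ in $\partial X$ is Legendrian and misses the trace. Attach a $2$-handle along it and call the result $X'$. By Remark \ref{survive}, the pair remains lacunary, satisfies \eqref{exp}, and has trace $Z\neq\partial X'$.

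The handle kills the loop in the $t$-direction. So $\pi_1(X')$ is the quotient of $\pi_1(P)$ by the relations $\sigma_*e=e$. The group $\pi_1(P)$ is generated by the horizontal and vertical loops $e_1,e_2$ through the fixed point $(\frac15,\frac15)$. The shear $\sigma_1$ fixes $e_1$ and sends $e_2$ to $e_1e_2$, while $\sigma_2$ fixes $e_2$ and sends $e_1$ to $e_2e_1$. The relations therefore read
\[
e_2e_1=e_1,\qquad e_2e_1e_2=e_2,
\]
and $X'$ is simply connected. Since $M$ is a connected $3$-manifold with nonempty boundary, $X$ and $X'$ are built from handles of index at most $2$. The Euler characteristic of $M$ is $0$, so that of $X'$ is $1$. Hence $H_2(X')=0$ and $X'$ is contractible.

\smallskip
\emph{Step 4: raising the dimension.} Let $S=S^{n-2}$, viewed as the zero section of the disc bundle $D^*S$, and fix $q\in S$. Give $X'\times D^*S$ the form $\lambda+\lambda_{\mathrm{can}}$ and round its corners to get a Liouville domain $Y$. Consider the pair
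\[
L_0\times S,\qquad (L_1\times D^*_qS)\cap Y .
\]
On the face $\partial X'\times D^*S$ the Reeb field is $(R,0)$. So the forward orbit of $\Lambda_0\times S$ stays in $Z\times S$, away from the corners. The Reeb chords are the points $(z,q)$ with $z$ a Reeb chord in $\partial X'$, and they have the same lengths. Along the zero section the contact structure is $\xi\oplus T(T^*S)$, and the linearized flow is the identity on the second summand. Since $S$ and $D_q^*S$ meet transversely at $q$, all chords are transverse, and their signs are multiplied by a common factor. The new pair is therefore lacunary and satisfies \eqref{exp}.

Pick $z\in\partial X'\setminus Z$. The sphere $\{z\}\times S\subset\partial Y$ is isotropic and misses the new trace. Its conformal symplectic normal bundle is the trivial bundle with fiber $\xi_z$. Attach an $(n-1)$-handle along it to obtain $B$. By Remark \ref{survive}, the pair in $B$ is lacunary and satisfies \eqref{exp}, and its trace is a proper closed subset of $\partial B$.

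It remains to identify $B$. The inclusion $\{z\}\times S\to Y$ is a homotopy equivalence, so $B$ is contractible. Also $B$ is built from handles of index at most $n$. Dually, it is obtained from $\partial B$ by attaching handles of index at least $n\geq3$, so $\partial B$ is simply connected. A compact contractible manifold of dimension at least $6$ with simply connected boundary is diffeomorphic to a ball, by the h-cobordism theorem \cite[\S9]{Mi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\dim\Sigma=2n-1$ and take $B$ from Proposition \ref{ball}. Attach a $1$-handle to $W\sqcup B$, with one foot inside $U$ and the other in $\partial B$ away from the trace. The resulting Liouville domain $W'$ is the boundary connected sum of $W$ with a ball. So there is a diffeomorphism $W\to W'$ which is the identity on $\Sigma\setminus U$. Let $\xi'$ be the pullback of the contact structure of $\partial W'$. It is Liouville-fillable and equals $\xi$ outside $U$.

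By Remark \ref{survive}, $W'$ contains a lacunary pair for which $N(T)$ grows exponentially. By Proposition \ref{linear}, $\xi'$ has no positive loop of contactomorphisms.
\end{proof}

\begin{Rmk}
The theorem fails in dimension $3$. A fillable contact structure on $S^3$ is tight, hence standard \cite{El}, and the Hopf flow is a positive loop.
\end{Rmk}

\end{document}
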